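# Soliton trajectories on nilmanifolds from a single derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Payne's theorem describing the Ricci flow of a soliton metric on a nilpotent Lie group. We write down an explicit curve of inner products tangent to the flow. One differentiation along this curve turns the soliton hypothesis into a vanishing sum of squares, which forces the flow to stay on the curve. The proof uses only Koszul's formula, linear algebra and uniqueness for ordinary differential equations. Lauret's algebraic characterization of nilsolitons, which earlier proofs take as input, comes out as a by-product.

## 1. The theorem

Let $\mathfrak n$ be a nonabelian nilpotent real Lie algebra of dimension $n$, with simply connected group $N$. An inner product $Q$ on $\mathfrak n$ determines a left-invariant metric on $N$. Write $\operatorname{ric}_Q$ for its Ricci form and $\operatorname{Ric}_Q$ for its Ricci operator. The Ricci flow is the ordinary differential equation
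$$Q_t'=-2\operatorname{ric}_{Q_t},\qquad Q_0=Q .$$

As in [P, §1], $Q$ is a *soliton* if the corresponding metrics $g_t$ evolve by diffeomorphisms and rescaling:
$$g_t=\lambda(t)\,\eta_t^*g_0\quad\text{for small }t\ge0,\qquad \lambda(t)>0,\quad \eta_t\in\operatorname{Diff}(N).$$
Scalar curvature is nonzero (see §3), so $\lambda(t)=\operatorname{scal}(Q)/\operatorname{scal}(Q_t)$ is smooth and $\lambda(0)=1$. Put
$$\beta=-\tfrac12\lambda'(0).$$

We use Payne's notation. Let $x_1,\dots,x_n$ be an orthogonal basis for $Q$, and put
$$q_i=Q(x_i,x_i),\qquad u_i=x_i/\sqrt{q_i}.$$
Let $\Lambda$ be the set of triples $\nu=(j,k,l)$, $j<k$, for which the structure constant $c_\nu=Q([u_j,u_k],u_l)$ is nonzero. Number these triples $1,\dots,m$.

- The *structure vector* $\mathbf a$ is the column with entries $a_\nu=c_\nu^2>0$.
- The *root matrix* $Y$ has rows $y_\nu=\varepsilon_j+\varepsilon_k-\varepsilon_l$, where the $\varepsilon_i$ are the standard row vectors in $\mathbb R^n$. The entries of each $y_\nu$ sum to $1$.
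- The *Ricci vector* $\mathbf r$ is the row with entries $r_i=\operatorname{ric}_Q(u_i,u_i)$.

When $Q_t$ is diagonal in the basis $x_i$, we write $q_i(t)$, $\mathbf a(t)$, $\mathbf r(t)$ for the corresponding data of $Q_t$.

**Theorem.** *Let $Q$ be a soliton, and let $x_1,\dots,x_n$ be any orthogonal basis of eigenvectors of $\operatorname{Ric}_Q$. Then $\beta<0$ and $\operatorname{Ric}_Q-\beta I$ is a derivation. The flow exists for all $t\ge0$ and is diagonal in this basis, and the following hold.*

1. *$\mathbf a(t)=(1-2\beta t)^{-1}\mathbf a(0)$. In particular $a_\nu'=2\beta a_\nu^2/a_\nu(0)$, and the ray $\mathbb R^+\mathbf a(0)$ is invariant.*
2. *The Ricci form of $Q_t$ is diagonal, with Ricci vector*
$$\mathbf r(t)=\frac{\mathbf r}{1-2\beta t}=-\frac{a_1(t)}{2a_1(0)}\,\mathbf a(0)^TY .$$
3. *$q_i(t)=q_i(0)\,(1-2\beta t)^{r_i/\beta}$ for $i=1,\dots,n$.*
4. *The eigenspace $E_{\min}$ of the least eigenvalue $r_{\min}$ of $\operatorname{Ric}_Q$ is a proper subspace. As $t\to\infty$, $Q_t$ converges up to scale to a semidefinite form that is positive definite on $E_{\min}$ and degenerate on every subspace properly containing $E_{\min}$. Thus $Q$ collapses.*

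Payne's soliton constant is the number $\beta$ for which $\operatorname{Ric}_Q-\beta I$ is a derivation. There is at most one such number, since $I$ is not a derivation, so it agrees with ours.

Payne also assumes that the basis is *stably Ricci-diagonal*, meaning that every diagonal inner product has diagonal Ricci form. Such a basis is in particular an orthogonal eigenbasis. The statement above therefore contains all of [P, Theorem 4.2], the culminating theorem of that paper. Its two other theorems, which set up differential equations, are recovered in §5.

## 2. Earlier proofs, and what is new

**Payne's proof** starts from Lauret's theorem [L1] that a soliton satisfies
$$\operatorname{Ric}_Q-\beta I\in\operatorname{Der}(\mathfrak n).\tag{A}$$
She uses this in the linear form $YY^T\mathbf a=-2\beta\mathbf 1$ obtained in [P2]. She derives a quadratic system for $\mathbf a(t)$, solves it along a ray, and integrates again to find $Q_t$.

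**The shortest earlier proof I know** is that of Lauret and Will [LW, §5]; see also Lafuente and Lauret [LL, §4]. Given (A), they write down the solution in any orthonormal eigenbasis and check it. That check is brief. The work lies in passing from the soliton hypothesis to (A), which takes three steps:

1. Wilson's theorem [W] on isometries of nilmanifolds replaces the diffeomorphisms $\eta_t$ by automorphisms.
2. The automorphisms are chosen to depend differentiably on $t$. This gives $\operatorname{Ric}_Q=\beta I+\frac12(D+D^T)$ for some derivation $D$; see [L1] and [J, §5].
3. A moment-map identity shows that $D^T$ is also a derivation. This step was missing from [L1]. Jablonski noticed the gap, and it is filled in [LL, §3].

**Another route to (A)** can be assembled from [L2]. There Lauret proves that the Ricci flow is equivalent to a flow of Lie brackets, identifies the latter as the negative gradient flow of $\operatorname{tr}\operatorname{Ric}^2$, and normalizes it to obtain a monotone quantity. Böhm and Lafuente [BL] construct a monotone quantity for general immortal homogeneous flows using geometric invariant theory.

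**What is new here is the proof.** The whole passage from the soliton hypothesis to (A) is replaced by the single calculation (4) below. It involves only the diagonal entries of the Ricci matrix, along the same explicit curve that then turns out to be the solution. The argument needs no information about isometry groups, no moment map and no auxiliary flow of brackets.

The conclusions, including their validity in an arbitrary eigenbasis, are due to the authors above. The idea of testing solitons with $\operatorname{tr}\operatorname{Ric}^2$ comes from [L1, L2]. Step 2 below is the check of [LW], expressed through structure constants.

## 3. The Ricci formula

We need one classical formula [B, 7.38], and include its derivation. For any inner product $\langle\cdot,\cdot\rangle$ on $\mathfrak n$ and any orthonormal basis $u_i$,
$$\operatorname{ric}(x,x)=-\frac12\sum_{k,l}\langle[x,u_k],u_l\rangle^2+\frac14\sum_{j,k}\langle[u_j,u_k],x\rangle^2.\tag{1}$$

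Indeed, put $A=\operatorname{ad}x$, and define the skew map $J$ by $\langle Jy,z\rangle=\langle[y,z],x\rangle$. By Koszul's formula, the map $M_x:y\mapsto\nabla_yx$ equals $-\frac12(A+A^T+J)$. Since $\nabla_x=M_x+A$, the map
$$y\mapsto\nabla_y\nabla_xx-\nabla_x\nabla_yx-\nabla_{[y,x]}x$$
equals $M_{\nabla_xx}-(M_x+A)M_x+M_xA$. Nilpotency gives $\operatorname{tr}A^2=0$, and $\operatorname{tr}M_v=-\operatorname{tr}\operatorname{ad}v=0$ for all $v$. Taking the trace yields
$$\operatorname{ric}(x,x)=-\operatorname{tr}M_x^2=-\tfrac12|A|^2+\tfrac14|J|^2,$$
which is (1).

By polarization, the Ricci matrix $R=(\operatorname{ric}(u_i,u_j))$ is a homogeneous quadratic function of the structure constants. Whether or not $R$ is diagonal, (1) gives its diagonal as
$$(R_{11},\dots,R_{nn})=-\frac12\sum_{\nu\in\Lambda}c_\nu^2\,y_\nu.\tag{2}$$
In particular $\operatorname{scal}=-\frac12\sum_\nu c_\nu^2<0$.

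## 4. Proof of the theorem

In this section $u_i$, $c_\nu$, $a_\nu$ and $r_i$ refer to the initial inner product $Q$. For $\nu=(j,k,l)$ put
$$w_\nu=y_\nu\cdot\mathbf r=r_j+r_k-r_l .$$

Let $P_\tau$ be the inner product for which the vectors $e^{\tau r_i}u_i$ are orthonormal. Thus $P_\tau(u_i,u_j)=e^{-2\tau r_i}\delta_{ij}$, and so
$$P_0=Q_0,\qquad P_0'=-2\operatorname{ric}_Q=Q_0'.$$
In the basis $e^{\tau r_i}u_i$ the structure constants are $e^{\tau w_\nu}c_\nu$. Let $R(\tau)$ be the Ricci matrix of $P_\tau$ in this basis. Then $R(0)=\operatorname{diag}(\mathbf r)$. Taking the dot product of (2) with $(r_1-\beta,\dots,r_n-\beta)$ gives
$$\sum_i(r_i-\beta)R_{ii}(\tau)=-\frac12\sum_\nu a_\nu\,(w_\nu-\beta)\,e^{2\tau w_\nu}.\tag{3}$$

**Step 1: one derivative.** Since $Q$ is a soliton, $\lambda(t)\operatorname{Ric}_{Q_t}$ has the same eigenvalues as $\operatorname{Ric}_Q$. Hence
$$\operatorname{tr}\big(\lambda(t)\operatorname{Ric}_{Q_t}-\beta I\big)^2$$
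is constant. By the chain rule, replacing $Q_t$ by the tangent curve $P_t$ does not change the derivative of this expression at $t=0$. Using that $R(0)$ is diagonal, then (3), and then $\lambda'(0)=-2\beta$, we obtain
$$
\begin{aligned}
0&=\frac12\,\frac{d}{dt}\Big|_{0}\operatorname{tr}\big(\lambda(t)R(t)-\beta I\big)^2
=\sum_i(r_i-\beta)\,(\lambda R_{ii})'(0)\\
&=-\frac12\sum_\nu a_\nu(w_\nu-\beta)\,\frac{d}{dt}\Big|_{0}\big(\lambda(t)e^{2tw_\nu}\big)
=-\sum_\nu a_\nu\,(w_\nu-\beta)^2 .
\end{aligned}\tag{4}
$$
Every $a_\nu$ is positive, so
$$w_\nu=\beta\qquad\text{for all }\nu\in\Lambda.\tag{5}$$

In other words, $(r_j-\beta)+(r_k-\beta)=r_l-\beta$ whenever $u_l$ occurs in $[u_j,u_k]$. This says exactly that $\operatorname{Ric}_Q-\beta I$ is a derivation. The dot product of (2) with $\mathbf r$ now gives $|\mathbf r|^2=-\frac\beta2\sum_\nu a_\nu$. Since $\mathbf r\ne0$, we have $\beta<0$.

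**Step 2: the flow stays on the curve.** By (5), the structure constants of $P_\tau$ are those of $Q$ multiplied by the common factor $e^{\beta\tau}$. The Ricci matrix is quadratic in them, so
$$R(\tau)=e^{2\beta\tau}\operatorname{diag}(\mathbf r),\qquad\text{that is,}\qquad -2\operatorname{ric}_{P_\tau}=e^{2\beta\tau}\,\frac{dP_\tau}{d\tau}.$$
Define $\tau(t)$ for $t\ge0$ by $e^{-2\beta\tau}=1-2\beta t$. Then $\tau(0)=0$ and $\tau'=e^{2\beta\tau}$, so $P_{\tau(t)}$ solves the Ricci flow. By uniqueness, $Q_t=P_{\tau(t)}$.

**Step 3: reading off the statements.** We have shown that $Q_t$ and its Ricci form are diagonal, with
$$\mathbf a(t)=e^{2\beta\tau}\mathbf a(0),\qquad \mathbf r(t)=e^{2\beta\tau}\mathbf r,\qquad q_i(t)=e^{-2\tau r_i}q_i(0).$$
Also $\mathbf r=-\frac12\mathbf a(0)^TY$ by (2). These are the formulas in parts 1–3. Any point $\kappa\,\mathbf a(0)$ of the ray is the structure vector of the soliton $Q/\kappa$. The same formulas apply to it, so the ray is invariant.

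Let $\pi$ be the $Q$-orthogonal projection onto $E_{\min}$. Since $\beta<0$, part 3 gives
$$(1-2\beta t)^{-r_{\min}/\beta}\,Q_t\longrightarrow Q(\pi\,\cdot,\pi\,\cdot).$$
The limit is positive definite on $E_{\min}$. Its kernel $E_{\min}^\perp$ meets nontrivially every subspace properly containing $E_{\min}$.

Finally, take $x\ne0$ in the last nonzero term of the lower central series. It is central and lies in $[\mathfrak n,\mathfrak n]$, so $\operatorname{ric}_Q(x,x)>0$ by (1). Since $\operatorname{scal}(Q)<0$, the operator $\operatorname{Ric}_Q$ is not scalar, and $E_{\min}\neq\mathfrak n$. This proves part 4. ∎

## 5. Complements

**The algebraic definition of a soliton.** If one takes (A) as the definition, then (5) is the hypothesis, calculation (4) is unnecessary, and the rest of the proof is unchanged. Moreover, with $D=\operatorname{Ric}_Q-\beta I$, Step 2 gives
$$Q_t=(1-2\beta t)\,Q\big(e^{-\tau(t)D}\,\cdot,\;e^{-\tau(t)D}\,\cdot\big).$$
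The automorphisms $e^{-\tau D}$ integrate to $N$, so $Q$ is a soliton in the sense of §1. We have thus also proved both directions of Lauret's characterization. Since $(w_\nu)_\nu=-\frac12YY^T\mathbf a$ by (2), condition (5) is Payne's criterion $YY^T\mathbf a=-2\beta\mathbf 1$.

**Payne's differential equations** [P, Theorems 3.1 and 3.6]. These were not used above. They follow directly from the definitions and (2), as in [P], and we record the derivation for completeness.

Take any metric Lie algebra with an orthogonal stably Ricci-diagonal basis. The vector field $-2\operatorname{ric}$ is tangent to the diagonal inner products, so the flow stays diagonal. Each $a_\nu$ is a constant multiple of $q_l/(q_jq_k)$. Hence, as row vectors,
$$(q_i'/q_i)_i=-2\,\mathbf r(t),\qquad (a_\nu'/a_\nu)_\nu=2\,\mathbf r(t)\,Y^T .$$
In the nonabelian nilpotent case, (2) turns the right-hand sides into $\mathbf a^TY$ and $-\mathbf a^TU$, where $U=YY^T$. Put $s_i=a_i/a_m$, and let $U_i$ be the $i$th row of $U$. Subtracting the equation for $a_m'/a_m$ from that for $a_i'/a_i$ gives the projectivized system
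$$s_i'=-a_m\,s_i\,(U_i-U_m)\cdot(s_1,\dots,s_{m-1},1),\qquad 1\le i<m .$$
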